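\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\MAlg}{MAlg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem{no}{\S}[subsection]

\begin{document}

\title[Elementwise conservative actions: a short proof]{Elementwise conservative actions of free groups: a short proof}
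\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner, Hartnick and Lederle constructed uncountably many elementwise conservative random subgroups of a free group, singular to each other and to all invariant random subgroups. They did so by describing the generic representation of the free group into the full group of an ergodic non-singular transformation $T$, with the first generator sent to $T$. We give a short, elementary proof of their theorem. Elementwise conservativity follows because the elements of bounded displacement form a dense subgroup, all of whose members are conservative. The argument does not distinguish between Krieger types. In particular it shows that the generic representation has dense image also in type $\II_1$, which answers a question of Le Ma\^itre.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

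\subsection{Rigidity and flexibility of random subgroups}

The rigidity of a countable group $\Lambda$ is reflected in how it acts by conjugation on the compact space $\Sub(\Lambda)\subset\{0,1\}^\Lambda$ of its subgroups. The invariant probability measures for this action are the \emph{invariant random subgroups} (IRSs). Lattices in higher rank simple Lie groups have very few of them \cite{SZ}, while free groups have a great many \cite{Bowen}.

Glasner and Lederle \cite{GL} found that for many higher rank lattices this rigidity survives when invariance is weakened to a recurrence condition. Glasner, Hartnick and Lederle \cite{GHL} then showed that in a free group the weaker condition admits many new examples. The purpose of this article is to give a short proof of their result.

\subsection{Elementwise conservative random subgroups}

A non-singular automorphism $g$ of a probability space is \emph{conservative} if there is no set $W$ of positive measure whose translates $g^nW$, $n\in\Z$, are pairwise disjoint.

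\begin{definition*}
A non-singular action of $\Lambda$ is \emph{elementwise conservative} (e.c.) if each element of $\Lambda$ acts conservatively. An \emph{e.c.\ random subgroup} (ECRS) is a probability measure on $\Sub(\Lambda)$ for which conjugation is non-singular and e.c.
\end{definition*}

Every IRS is an ECRS, by Poincar\'e recurrence. The converse fails badly for free groups.

\begin{theorem}[Exotic ECRSs, {\cite[Theorem 1]{GHL}}]\label{ThmECRS}
Every countable non-abelian free group has an uncountable family of ergodic ECRSs which are singular to each other and to all IRSs, and each of which gives full measure to the core-free, co-amenable, co-highly transitive subgroups.
\end{theorem}

The last three adjectives, applied to $\Delta<\Gamma$, mean that the action on $\Gamma/\Delta$ is faithful, amenable and highly transitive. An action on a set is \emph{amenable} if for all finite $S\subset\Gamma$ and $\eps>0$ there is a finite non-empty set $F$ with $|sF\setminus F|<\eps|F|$ for all $s\in S$. It is \emph{highly transitive} if for each $k$ it is transitive on $k$-tuples of distinct points.

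\subsection{Representations into measurable full groups}

Let $\Gamma$ be a free group with finite or countable basis $(a,b_1,b_2,\dots)$ of size at least two. Given an element $T$ of a Polish group $G$, we write $\Hom_T(\Gamma,G)$ for the Polish space of homomorphisms $\rho\colon\Gamma\to G$ with $\rho(a)=T$. As in \cite{GHL}, these are called \emph{$T$-constrained representations}, and Theorem \ref{ThmECRS} is deduced from a description of the generic one.

\begin{theorem}[Generic constrained representations]\label{ThmMain}
Let $G$ be the measurable full group of an ergodic hyperfinite countable Borel equivalence relation $\cR$ on a non-atomic standard probability space $(X,\mu)$, and let $T$ be any non-singular generator of $\cR$. Each of the following conditions defines a dense $G_\delta$-subset of $\Hom_T(\Gamma,G)$, and hence so does any combination of them.
\begin{enumerate}
\item\label{Faithful} $\rho$ is faithful.
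\item\label{EC} The action given by $\rho$ is elementwise conservative.
\item\label{Orbits} The action on almost every $\cR$-class is amenable, faithful and highly transitive.
\item\label{TNF} The map $\Stab\colon(X,\mu)\to(\Sub(\Gamma),\Stab_*\mu)$, which sends a point to its stabilizer, is an isomorphism of $\Gamma$-systems.
\item\label{Dense} $\rho(\Gamma)$ is dense in $G$.
\end{enumerate}
If $\cR$ is not of Krieger type $\II_1$ and \eqref{TNF} holds, then no $\Gamma$-invariant probability measure is equivalent to $\Stab_*\mu$.
\end{theorem}

This is the main theorem of \cite{GHL}, namely Theorem 2 there, except that \eqref{Dense} is no longer restricted to types other than $\II_1$.

The proof cuts the $T$-orbits into finite columns at their visits to a small set. Every element of $G$ is close to one which preserves the columns, fixes their lowest points and is trivial on very long columns. We use this approximation three times.
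\begin{itemize}
\item The approximating elements have bounded displacement along orbits, and so does every word in them and $T$. The pigeonhole principle shows that all such elements are conservative. This gives \eqref{EC}.
\item Any finite pattern of permutations can be written on the lowest points of the columns. This gives \eqref{Faithful} and \eqref{Orbits}.
\item Cycles of distinct prime lengths can be placed on the lowest two levels, one prime for each way in which a given element permutes a column. The powers of a single generator then separate these cycles, and their $T$-conjugates generate the given element. This gives \eqref{Dense}, which implies \eqref{TNF}.
\end{itemize}

\subsection{A refinement}

The last of these arguments does not need ergodicity.

\begin{theorem}\label{ThmGen}
Let $T$ be an aperiodic conservative non-singular automorphism of a standard probability space, with full group $G$. The elements $g\in G$ for which $\langle T,g\rangle$ is dense in $G$ form a dense $G_\delta$-set.
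\end{theorem}

For probability measure preserving $T$ this answers \cite[Question 1.9]{LM16}. Le Ma\^itre had settled the case of rank one transformations \cite[Theorem 5.4]{LMthesis}, and the general ergodic case is listed as open in \cite[Section 6]{GHL}.

\subsection{Related results}

\begin{no}
In \cite{GHL}, conservativity of a word is obtained by approximating the generators by \emph{zebra permutations}, with stripes whose width depends on the word, and determining the exact number of infinite orbits of that word. Density is derived from the Hajian--Kakutani theorem on weakly wandering sets, a theorem of Krengel and an extension lemma for partial isomorphisms. High transitivity is deduced from density, and in type $\II_1$ it is quoted from \cite{EG}. None of these ingredients is used here. The exact count does give more, since it shows that words with zero exponent sum in $a$ can be made periodic, and we do not recover this.
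\end{no}

\begin{no}
Several of our ideas have earlier sources. Generic representations with a constrained first generator go back to Bowen \cite{Bowen} and Eisenmann--Glasner \cite{EG}. The approximation lemma is a Rokhlin-type argument, close to the approximation in \cite[Section 5]{GHL}. That article also relates conservativity to the number of infinite orbits inside a $T$-orbit. The fact that a bounded permutation of $\Z$ has finitely many infinite orbits is folklore. Our observation is that it makes the analysis of individual words unnecessary.

Finite configurations are inserted on small sets in \cite{EG,CGL,GHL}. Packing several elements of coprime orders into one generator is a device from \cite{LM14}. For odometers, finite symmetric groups are generated from $T$-conjugates of an element of small support in \cite{LM16,CGL}; see \cite{Matui,Marks} for other two-element generating sets. What appears to be new is the use of a separate prime for each type of column, which removes all assumptions on the structure of $T$. The implication \eqref{Dense}$\Rightarrow$\eqref{TNF} is due to Le Ma\^itre \cite[Proposition 2.4]{LM18}.
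\end{no}

\subsection{Organization of the article}

Section \ref{SecPrelim} fixes notation and states the textbook facts that we use. Section \ref{SecBasics} contains the $G_\delta$ assertions and the approximation lemma. Conditions \eqref{Faithful}--\eqref{Orbits} are treated in Section \ref{SecEC}, and conditions \eqref{TNF} and \eqref{Dense} in Section \ref{SecDense}. The three theorems are assembled in Section \ref{SecProofs}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Non-singular ergodic theory}

\begin{no}\label{Facts}
We keep the notation of Theorem \ref{ThmMain}. Sets are Borel, null sets are ignored, and intervals are intervals of integers. The measure algebra $\MAlg$ of $(X,\mu)$ is separable for the metric $\mu(A\triangle B)$. Since $T$ is ergodic and $\mu$ is non-atomic, $T$ is aperiodic and conservative. We use three standard facts (see \cite[Chapter 1]{Aaronson} and \cite{DS}).
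\begin{enumerate}[(a)]
\item If $\mu(A)>0$, then almost every $T$-orbit visits $A$ at infinitely many positive and infinitely many negative times.
\item If $\mu(A)>0$ and $K\subset\Z$ is finite, then $A$ has subsets $F$ of arbitrarily small positive measure for which the sets $T^kF$, $k\in K$, are pairwise disjoint.
\item For fixed $k$ we have $\mu(T^kA)\to0$ as $\mu(A)\to0$.
\end{enumerate}
Krieger type $\II_1$ means that $\mu$ is equivalent to a $T$-invariant probability measure.
\end{no}

\begin{no}\label{Hopf}
For a non-singular automorphism $g$ of $(X,\mu)$, let $\omega_g$ be the density of the measure $A\mapsto\mu(gA)$ with respect to $\mu$.
\begin{theorem*}[Hopf's criterion, {\cite[Proposition 1.3.1]{Aaronson}}]
The automorphism $g$ is conservative if and only if $\sum_{n\geq1}\omega_{g^n}=\infty$ almost everywhere.
\end{theorem*}
\end{no}

\subsection{Measurable full groups and constrained representations}

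\begin{no}
The full group $G$ consists of the Borel automorphisms of $X$ which preserve almost every $T$-orbit; they are automatically non-singular. It is a Polish group for the topology given by $d(g,h)=\mu\{x\mid gx\neq hx\}$. We write $\Fix g$ for the fixed point set of $g$. The space $\Hom_T(\Gamma,G)$ is identified with a finite or countable power of $G$ by $\rho\mapsto(\rho(b_i))_i$, and each map $\rho\mapsto\rho(w)$ is continuous. A property is \emph{generic} if it holds on a set containing a dense $G_\delta$-set.
\end{no}

\begin{no}
For $g\in G$ and almost every $x$, define $g_x\in\Sym(\Z)$ by
\[
g(T^kx)=T^{g_x(k)}x .
\]
For $\rho\in\Hom_T(\Gamma,G)$, the formula $\rho_x(w)=\rho(w)_x$ defines an action of $\Gamma$ on $\Z$ in which $a$ is the shift $k\mapsto k+1$. It is a copy of the action on the class of $x$.

We call $g$ \emph{bounded} if there is an $m$ such that $|g_x(k)-k|\leq m$ for almost all $x$ and all $k$. The bounded elements form a subgroup of $G$ which contains $T$.
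\end{no}

\section{Basics on constrained representations}\label{SecBasics}

\subsection{\texorpdfstring{$G_\delta$}{G-delta}-properties}

\begin{no}\label{Gdelta}
Call a condition on pairs $(\rho,x)$ \emph{local} if it is a Borel condition on $x$ and the points $\rho(s)x$, with $s$ in a fixed finite set $S\subset\Gamma$. The set $D(\rho)$ of points satisfying such a condition depends continuously on $\rho$, because
\[
\mu\bigl(D(\rho)\triangle D(\rho')\bigr)\leq\sum_{s\in S}d(\rho(s),\rho'(s)).
\]
Given countably many local conditions $D_{ij}$, it follows that the statement
\begin{equation}\label{AE}\tag{$*$}
\text{for every $i$, almost every $x$ lies in $D_{ij}(\rho)$ for some $j$}
\end{equation}
defines a $G_\delta$-set of representations. Indeed, it says that for all $i$ and $n$ some finite union of sets $D_{ij}(\rho)$ has measure greater than $1-1/n$.

\begin{proposition*}
Each of the conditions \eqref{Faithful}--\eqref{Dense} defines a $G_\delta$-set.
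\end{proposition*}

\begin{proof}
Condition \eqref{Faithful} is the conjunction of the open conditions $\rho(w)\neq1$ for $w\neq1$. Condition \eqref{Dense} says that $\rho(\Gamma)$ meets each member of a countable base of $G$, and meeting a given open set is an open condition.

We have $\omega_g=\omega_{T^k}$ on the set where $g=T^k$. Hence the inequality $\sum_{n=1}^j\omega_{\rho(w^n)}(x)>i$ is local, and by Hopf's criterion \eqref{EC} has the form \eqref{AE}.

The equation $\rho_x(w)(k)=l$ is local, since it says that $\rho(a^{-l}wa^k)$ fixes $x$. Each of the three properties in \eqref{Orbits} makes countably many demands. Each demand is to be met by one of countably many witnesses (a F\o lner set, a moved point, a group element), and a witness is verified by finitely many such equations. So \eqref{Orbits} has the form \eqref{AE} as well.

The map $\Stab$ is equivariant, and the sets $\Fix\rho(w)$ generate the pull-back of the Borel $\sigma$-algebra of $\Sub(\Gamma)$. Thus \eqref{TNF} holds if and only if finite Boolean combinations of these sets are dense in $\MAlg$. Each such combination depends continuously on $\rho$, so it is an open condition that one of them lies in a given basic open subset of $\MAlg$.
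\end{proof}
\end{no}

\subsection{Approximation along columns}

\begin{no}\label{Approx}
Let $\mu(E)>0$. The \emph{column} over $x\in E$ is the set $\{x,Tx,\dots,T^{\ell-1}x\}$, where its \emph{length} $\ell$ is the first return time of $x$ to $E$. By \S\ref{Facts}(a) the columns partition $X$. Put
\[
B_m(E)=E\cup TE\cup\dots\cup T^mE .
\]
We say that $g\in G$ is \emph{$(E,m)$-adapted} if it preserves every column, fixes $B_m(E)$ pointwise, and is the identity on all columns longer than some constant $L$. Such an element is bounded and satisfies $g^{L!}=1$.

\begin{lemma*}[Approximation lemma]
Let $g\in G$, $m\geq0$ and $\eps>0$. For every set $E$ of sufficiently small positive measure we have $\mu(B_m(E))<\eps$, and there is an $(E,m)$-adapted $g'\in G$ with $d(g,g')<\eps$.
\end{lemma*}

\begin{proof}
Choose $k$ such that $N_1=\{x\mid |g_x(0)|>k\}$ has measure less than $\eps/3$. If $\mu(E)$ is small enough, the same bound holds for $N_2=\bigcup_{|j|\leq k+m}T^jE$, which contains $B_m(E)$. Given $E$, choose $L$ such that it also holds for the union $N_3$ of the columns longer than $L$.

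Let $D=X\setminus(N_1\cup N_2\cup N_3)$. For $x\in D$, the points $x$ and $gx$ lie in the same column and outside $B_m(E)$. In each column $C$ of length at most $L$, extend $g|_{C\cap D}$ to a permutation of $C\setminus B_m(E)$ by matching the unused points of the domain and of the range in increasing order. Together with the identity on all other points, this defines an adapted element $g'$ which agrees with $g$ on $D$.
\end{proof}
\end{no}

\section{Generic constrained representations are e.c.}\label{SecEC}

\subsection{Bounded elements}

\begin{no}\label{Bounded}
Conservativity comes from the following count.

\begin{lemma*}
Every bounded element $g\in G$ is conservative.
\end{lemma*}

\begin{proof}
Let $m$ bound the displacement of $g$. Suppose that $\mu(W)>0$ and that the sets $g^nW$ are pairwise disjoint. For almost every $x$, the set $\{k\mid T^kx\in W\}$ is infinite, and its elements lie on distinct infinite orbits of $g_x$. Choose a finite interval $I$ containing $2m+1$ of them. Each of their orbits has to leave $I$, and so contains one of the $2m$ integers outside $I$ at distance at most $m$ from it. This is impossible, since the orbits are disjoint.
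\end{proof}

\begin{corollary*}
The e.c.\ representations are dense in $\Hom_T(\Gamma,G)$.
\end{corollary*}

\begin{proof}
By Lemma \ref{Approx} we can replace each $\rho(b_i)$ by a nearby bounded element. Then all of $\rho(\Gamma)$ consists of bounded elements.
\end{proof}
\end{no}

\subsection{The action on an orbit}

\begin{no}\label{Patterns}
A \emph{pattern} is a tuple $(\pi_1,\dots,\pi_r)$ of permutations of a finite interval $I$, where $1\leq r<\operatorname{rk}\Gamma$. It \emph{occurs at $n$} in an action of $\Gamma$ on $\Z$ if
\[
b_i(n+k)=n+\pi_i(k)\qquad\text{for all $k\in I$ and $i\leq r$.}
\]

\begin{lemma*}
For generic $\rho$ and almost every $x$, every pattern occurs in $\rho_x$.
\end{lemma*}

\begin{proof}
There are countably many patterns, so we fix one. After a translation we may assume that $I=[0,m]$. Let $D(\rho)$ be the set of $x$ for which the pattern occurs at $0$ in $\rho_x$. It occurs at $n$ exactly when $T^nx\in D(\rho)$. By ergodicity it therefore suffices to show that the condition $\mu(D(\rho))>0$ is open and dense. It is open because $D$ is local.

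Given $\rho$ and $\eps>0$, choose a small set $E$ of positive measure with $E,TE,\dots,T^mE$ disjoint. Using Lemma \ref{Approx}, replace $\rho(b_1),\dots,\rho(b_r)$ by $(E,m)$-adapted elements. Then redefine the $i$-th of these on $B_m(E)$ by $T^kx\mapsto T^{\pi_i(k)}x$, for $x\in E$ and $k\in I$. Each generator has moved by less than $2\eps$, and now $D(\rho)\supset E$.
\end{proof}
\end{no}

\begin{no}\label{OrbitProp}
It remains to choose three suitable kinds of patterns.

\begin{proposition*}
Let $\Gamma$ act on $\Z$, with $a$ acting as the shift. If every pattern occurs, then the action is amenable, faithful and highly transitive.
\end{proposition*}

\begin{proof}
The identity patterns give arbitrarily long intervals $F$ which are fixed pointwise by $b_1,\dots,b_r$. If $s$ is a word of length $l$ in $a,b_1,\dots,b_r$, then $|sF\setminus F|\leq l$. Hence the action is amenable.

If a permutation $\pi_1$ of $I$ occurs at $n$, then $a^{-n}b_1a^n$ acts on $I$ as $\pi_1$. Since $I$ and $\pi_1$ are arbitrary, the action is highly transitive.

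Finally, let $w=s_l\cdots s_1\neq1$ be a reduced word in $a,b_1,\dots,b_r$, and let $V=\{1,s_1,s_2s_1,\dots,w\}\subset\Gamma$. The edges $v\to av$ inside $V$ form disjoint paths. So we can identify $V$ with an interval in such a way that $av$ is the successor of $v$ whenever both lie in $V$. Extend each partial injection $v\mapsto b_iv$ of $V$ to a permutation $\pi_i$. Wherever this pattern occurs, $w$ carries the point corresponding to $1$ to the point corresponding to $w$. Hence the action is faithful.
\end{proof}
\end{no}

\section{Generic constrained representations are dense}\label{SecDense}

\subsection{Two lemmas}

\begin{no}\label{Cycles}
Let $\ell\geq3$ and $q\geq1$. We think of $\Omega=[0,\ell-1]\times[1,q]$ as $q$ columns of length $\ell$. For $0\leq k\leq\ell-2$, consider the $(q+1)$-cycle
\[
\sigma_k=\bigl((k,1),\ (k+1,1),\ (k+1,2),\ \dots,\ (k+1,q)\bigr).
\]

\begin{lemma*}
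The group $H=\langle\sigma_0,\dots,\sigma_{\ell-2}\rangle$ contains every even permutation of $\Omega$ which fixes $\{0\}\times[1,q]$ pointwise.
\end{lemma*}

\begin{proof}
If the supports of two permutations $\sigma,\tau$ meet in a single point $y$, then $\sigma\tau\sigma^{-1}\tau^{-1}$ is a $3$-cycle on $\{y,\sigma y,\tau y\}$. For $1\leq k\leq\ell-2$, this applies to any non-trivial powers of $\sigma_{k-1}$ and $\sigma_k$, with $y=y_k=(k,1)$. Hence
\[
(y_k\ z)(y_k\ z')\in H\qquad\text{for all }z\in\supp\sigma_{k-1}\setminus\{y_k\},\ z'\in\supp\sigma_k\setminus\{y_k\}.
\]
Call two transpositions equivalent if their product lies in $H$; this is an equivalence relation. For fixed $k$, the transpositions just displayed are all equivalent. The families for $k$ and $k+1$ share $(y_k\ y_{k+1})$, so all of them are equivalent, for all $k$. They are the edges of a connected graph on $\bigcup_k\supp\sigma_k$, a set which contains $[1,\ell-1]\times[1,q]$. Every even permutation of this set is thus a product of an even number of them, and lies in $H$.
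\end{proof}
\end{no}

\begin{no}\label{Split}
To group columns $q$ at a time we need the following well-known fact; compare \cite[Section 7]{KM}.

\begin{lemma*}
For every $q\geq1$, every set $A$ has a partition $A=A_1\sqcup\dots\sqcup A_q$ with Borel bijections $\varphi_i\colon A_1\to A_i$ which move points within their $T$-orbits.
\end{lemma*}

\begin{proof}
Take a maximal family of pairwise disjoint subsets of $A$ of the form $T^{k_1}F\sqcup\dots\sqcup T^{k_q}F$ with $\mu(F)>0$. It is countable, and it suffices to show that the remainder $A'$ is null. Otherwise recurrence gives $k_1<\dots<k_q$ such that $\bigcap_iT^{-k_i}A'$ has positive measure, and \S\ref{Facts}(b) then contradicts maximality.
\end{proof}
\end{no}

\subsection{Density in the measurable full group}

\begin{no}\label{DenseProp}
We can now make a small change in one generator produce any prescribed element, up to a small error.

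\begin{proposition*}
Let $g,h\in G$ and $\eps>0$. There are $g'\in G$ and $h'\in\langle T,g'\rangle$ with $d(g,g')<2\eps$ and $d(h,h')<\eps$.
\end{proposition*}

\begin{proof}
By Lemma \ref{Approx} there are a set $E$ with $\mu(E\cup TE)<\eps$ and $(E,1)$-adapted elements $g_0,h'$ within $\eps$ of $g,h$ respectively. Choose $L$ such that both are trivial on columns longer than $L$.

The \emph{type} of a column is its length $\ell$ together with the permutation $\pi$ of $[0,\ell-1]$ which $h'$ induces on it. Since $\pi$ fixes $0$ and $1$, the types with $\pi\neq1$ have $4\leq\ell\leq L$, and there are finitely many of them. List those which occur with positive measure as $(\ell_1,\pi_1),\dots,(\ell_s,\pi_s)$. Let $X_j$ be the union of the columns of the $j$-th type. Choose distinct primes $p_1,\dots,p_s>L$; they are odd.

Fix $j$, and put $\ell=\ell_j$ and $q=p_j-1$. Apply Lemma \ref{Split} to $A=E\cap X_j$. The map
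\[
A_1\times\Omega\to X_j,\qquad (x,k,i)\mapsto T^k\varphi_i(x),
\]
is a bijection. Letting $\Sym(\Omega)$ act on the second factor, and trivially outside $X_j$, we obtain an embedding $\iota_j\colon\Sym(\Omega)\to G$. The element $u_j=\iota_j(\sigma_0)$ has order $p_j$ and is supported in $X_j\cap(E\cup TE)$. Moreover
\[
T^ku_jT^{-k}=\iota_j(\sigma_k)\qquad(0\leq k\leq\ell-2).
\]
The element $h_j=\iota_j(\pi_j\times\mathrm{id})$ agrees with $h'$ on $X_j$. The permutation $\pi_j\times\mathrm{id}$ fixes $\{0\}\times[1,q]$ pointwise, and it is even because $q$ is even. Lemma \ref{Cycles} therefore gives $h_j\in\langle T,u_j\rangle$.

Now put $g'=g_0u_1\cdots u_s$. It agrees with $g_0$ outside $E\cup TE$, so $d(g,g')<2\eps$. Its factors have disjoint supports, and their orders are pairwise coprime because $g_0^{L!}=1$. Hence each $u_j$ is a power of $g'$, and $h'=h_1\cdots h_s\in\langle T,g'\rangle$.
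\end{proof}

\begin{corollary*}
A generic constrained representation has dense image.
\end{corollary*}

\begin{proof}
For each non-empty open set $U\subset G$, the condition $\rho(\Gamma)\cap U\neq\emptyset$ is open. It is dense by the proposition, applied to $g=\rho(b_1)$ and some $h\in U$. Let $U$ run through a countable base.
\end{proof}
\end{no}

\subsection{A consequence of density}

\begin{no}\label{DenseTNF}
For completeness we include the proof of Le Ma\^itre's observation.

\begin{lemma*}
If $\rho(\Gamma)$ is dense in $G$, then $\Stab$ is an isomorphism of $\Gamma$-systems.
\end{lemma*}

\begin{proof}
Given a set $A$, let $h\in G$ be the identity on $A$ and the first return map of $T$ on $X\setminus A$. Then $\Fix h=A$, since $T$ is aperiodic. Hence $\mu(A\triangle\Fix\rho(w))\leq d(h,\rho(w))$ for all $w$, and the sets $\Fix\rho(w)$ are dense in $\MAlg$. As noted in \S\ref{Gdelta}, this implies the claim.
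\end{proof}
\end{no}

\section{Proofs of the theorems from the introduction}\label{SecProofs}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
All five conditions are $G_\delta$ by Proposition \ref{Gdelta}. Condition \eqref{EC} is dense by Corollary \ref{Bounded}. Condition \eqref{Orbits} is dense by Lemma \ref{Patterns} and Proposition \ref{OrbitProp}, and it implies \eqref{Faithful}. Condition \eqref{Dense} is dense by Corollary \ref{DenseProp}, and it implies \eqref{TNF} by Lemma \ref{DenseTNF}. Baire's theorem allows us to combine them.

Under \eqref{TNF}, an invariant probability measure equivalent to $\Stab_*\mu$ pulls back to a $T$-invariant probability measure equivalent to $\mu$. This forces $\cR$ to be of type $\II_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmECRS}]
For $0<\lambda<1$, let $T_\lambda$ be the odometer on $\{0,1\}^{\mathbb N}$ with the measure $\mu_\lambda=\bigl(\frac{1}{1+\lambda}\delta_0+\frac{\lambda}{1+\lambda}\delta_1\bigr)^{\otimes\mathbb N}$. It is ergodic of Krieger type $\III_\lambda$; in particular these systems are pairwise non-isomorphic and have no equivalent invariant probability measure (see \cite{DS}). Choose a $T_\lambda$-constrained representation satisfying \eqref{EC}--\eqref{TNF}, and put $\nu_\lambda=\Stab_*\mu_\lambda$. Then $\nu_\lambda$ is an ECRS on which $a$ acts ergodically with type $\III_\lambda$. By \eqref{Orbits}, $\nu_\lambda$-almost every subgroup is core-free, co-amenable and co-highly transitive.

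Suppose that a probability measure $\nu$ on $\Sub(\Gamma)$ is quasi-invariant under $a$ and not singular to $\nu_\lambda$. Its absolutely continuous part $\nu'$ with respect to $\nu_\lambda$ is the restriction of $\nu$ to an $a$-invariant set, and ergodicity of $\nu_\lambda$ shows that $\nu'$ is equivalent to $\nu_\lambda$. If $\nu$ were an IRS, then $\nu'$ would be finite and $a$-invariant, which is impossible. If $\nu=\nu_\kappa$, then $\nu'=\nu_\kappa$ by ergodicity, and hence $\kappa=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGen}]
In the proofs of Lemma \ref{Approx}, Lemma \ref{Split} and Proposition \ref{DenseProp}, ergodicity served only to ensure that $E$ meets almost every orbit. For aperiodic $T$, the marker lemma \cite[Lemma 6.7]{KM} provides a decreasing sequence of Borel sets with empty intersection, each of which meets every infinite orbit. We take $E$ from this sequence. Since $T$ is conservative, its columns partition $X$. Thus Proposition \ref{DenseProp} and its corollary remain valid, and we apply them with $\Gamma$ of rank two.
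\end{proof}

\end{document}
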